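\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Text}[Theorem]{}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}

\title{Necessary and sufficient conditions for the snail lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the pointed categories with finite limits and reflexive coequalizers in which the Gabriel-Zisman sequence of every internal functor is exact. We do the same for the long sequence of a morphism of internal $n$-groupoids, for $1 \le n \le \infty$. Neither regularity of the base category nor properness of the groupoids is necessary. The answer is the same for all $n \ge 2$, and strictly weaker for $n=1$. For a regular category it does not depend on $n$: the zero-class of each equivalence relation must be the kernel of its coequalizer.
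\end{abstract}

\tableofcontents

\section{Introduction}

A pointed functor $F \colon \bA \to \bB$ between pointed groupoids, with strong h-kernel $\bK(F)$, gives rise to an exact sequence
\begin{equation}\label{six}
\pi_1(\bK(F)) \to \pi_1(\bA) \to \pi_1(\bB) \to \pi_0(\bK(F)) \to \pi_0(\bA) \to \pi_0(\bB).
\end{equation}
This is due to P.~Gabriel and M.~Zisman \cite{GZ}, and the variant for fibrations is due to R.~Brown \cite{RB}. S.~Mantovani, G.~Metere and E.M.~Vitale \cite{MMV} constructed the sequence for groupoids internal to a pointed regular category $\cA$ with reflexive coequalizers. Their snail lemma \cite[Proposition 3.6]{MMV} states that it is exact when $\bA$, $\bB$ and $\bK(F)$ are \emph{proper}. Here $\bB$ is proper if the arrow from $B_1$ to the kernel pair of $\eta_{\bB} \colon B_0 \to \pi_0(\bB)$ is a regular epimorphism. In a regular category, all groupoids are proper precisely when the category is Barr-exact, so the lemma is unconditional only in that case.

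The sequence makes sense in any pointed category with finite limits and reflexive coequalizers, and it has a long version for internal $n$-groupoids. Our aim is to find exactly in which of these categories it is exact. The main result (Theorem \ref{ThMain}) says that, for $1 \le n \le \infty$, the sequence of every morphism of $n$-groupoids is exact if and only if the following two conditions hold.
\begin{itemize}
\item[(H)] The pullback of a regular epimorphism along a kernel is a strong epimorphism.
\item[(P$_n$)] For every $n$-groupoid $X$, the arrow $\Ker(d) \to \Ker(\eta_X)$, which sends an edge starting at $0$ to its codomain, is a pullback-stable strong epimorphism.
\end{itemize}
Conditions (H) and (P$_n$) are independent. The conditions (P$_n$) with $n \ge 2$ are all equivalent, and (P$_1$) is strictly weaker, even in the presence of (H). Among homological categories the snail lemma characterizes the Barr-exact ones, and among additive categories the abelian ones. On the other hand, it holds in every dimension for BCK-algebras, which are not Barr-exact, and in a protomodular category which is not even regular.

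The closest earlier work is \cite{MMV}. Its proof uses properness only through the arrow in (P$_1$) and its mirror image, so the sufficiency of our condition for groupoids in a regular category is implicit there. The sequence is extended to fractors in exact categories in \cite{JMMV}, and to strict $n$-groupoids in sets in \cite{KMV}. For Kan complexes in a regular category, G.~Corob Cook \cite[Section 5]{CC} obtains a long exact sequence whose terms lie in the exact completion; see also \cite{Low}. Our terms lie in $\cA$ itself, and this is why exactness can fail. Z.~Janelidze and Vitale \cite{JV} proved that a different snail lemma, concerning commutative squares and cokernels, is equivalent to subtractivity of a pointed regular category with cokernels of kernels. The simplicial constructions that we use are the classical ones, read locally with respect to a class of covers as in \cite{BG, Low}.

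The paper is organized as follows. Section 2 constructs the long sequence. Section 3 proves its exactness, term by term, under hypotheses on the given morphism only. For a regular base it also gives converses, including a criterion with no hypothesis on the morphism when the base is subtractive. Section 4 contains the characterization, and Section 5 the corresponding snake lemma for fibrations. The examples are collected in Section 6.

\medskip

As in \cite{MMV}, we write $f \cdot g$ for the arrow $f$ followed by the arrow $g$.

\section{Preliminaries on covers and internal Kan complexes}

From here to the end of Section 5, $\cA$ is a pointed category with finite limits and reflexive coequalizers.

\begin{Text}\label{TextCovers}
An arrow of $\cA$ is a strong epimorphism precisely when it factors through no proper subobject of its codomain. We call an arrow \emph{stably strong} if all its pullbacks are strong epimorphisms, and a \emph{cover} if all its pullbacks are regular epimorphisms. Each of these three classes contains the split epimorphisms, is closed under composition, and contains $g$ whenever it contains $f \cdot g$ (for covers, see \cite{JST}). If $\cA$ is regular, each of them is the class of regular epimorphisms.

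A sequence $A \xrightarrow{f} B \xrightarrow{g} C$ is \emph{exact} if the kernel of $g$ is the image of $f$, that is, if $f \cdot g = 0$ and $A \to \Ker(g)$ is a strong epimorphism. For regular $\cA$ this is the definition of \cite{MMV}.

An \emph{element} of $A$ is an arrow $x \colon T \to A$, and we write $f(x)$ for $x \cdot f$. A statement about elements holds \emph{locally} if it holds after restriction along some cover $T' \to T$. Equations can be checked locally, and $f \colon A \to B$ is a cover if and only if every element of $B$ is locally of the form $f(x)$.
\end{Text}

For a simplicial object $X$ in $\cA$ and a finite simplicial set $S$, let $X(S)$ be the finite limit whose elements with domain $T$ are the simplicial maps $S \to \cA(T,X)$.

\begin{Definition}
A morphism of simplicial objects $f \colon X \to Y$ is a \emph{fibration} if
$$X_m \to X(\Lambda^m_k) \times_{Y(\Lambda^m_k)} Y_m$$
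is a cover for all $m \ge 1$ and $0 \le k \le m$. The object $X$ is a \emph{Kan complex}, or an $\infty$-groupoid, if $X \to 0$ is a fibration. It is an \emph{$n$-groupoid} if, moreover, $X_m \to X(\Lambda^m_k)$ is invertible for all $m>n$ and all $k$.
\end{Definition}

\begin{Text}\label{TextSim}
Fibrations are stable under composition and pullback. The $1$-groupoids are the nerves of internal groupoids, and we identify the two. For regular $\cA$, fibrations between them are those of \cite[Definition 4.1]{MMV}. We write $[A]_0$ for the constant simplicial object at $A$.

Let $X$ be a Kan complex. Elements of $X_0$ and $X_1$ are called vertices and edges. We put $d=d_1$ and $c=d_0 \colon X_1 \to X_0$, and we denote their coequalizer by $\eta = \eta_X \colon X_0 \to \pi_0(X)$. For vertices $x,y$ with the same domain, $x \sim y$ means that locally there is an edge from $x$ to $y$. Filling $2$-dimensional horns shows that $\sim$ is an equivalence relation. Clearly $x \sim y$ implies $\eta(x)=\eta(y)$.
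\end{Text}

\begin{Lemma}\label{LemmaAnodyne}
Let $f \colon X \to Y$ be a fibration and $S \subseteq S'$ an anodyne inclusion of finite simplicial sets. Every lifting problem of $S \subseteq S'$ against $\cA(T,X) \to \cA(T,Y)$ has a solution locally.
\end{Lemma}

\begin{proof}
By the small object argument, the inclusion factors as $S \to S_\infty \to S'$, where $S_\infty$ is obtained from $S$ by attaching simplices along horns and the second map is a Kan fibration. This fibration has a section under $S$. The image of the section is finite, so it lies in a subcomplex $S''$ obtained from $S$ by finitely many of the attachments. Solve the induced problem for $S \subseteq S''$ one horn at a time, restricting along a cover at each step, and compose the solution with the section.
\end{proof}

\begin{Text}\label{TextHKernel}
Let $I=\Delta^1$ and define $X^I$ by $(X^I)_m = X(\Delta^m \times I)$. The inclusions
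$$(\Lambda^m_k \times I) \cup (\Delta^m \times \partial I) \subseteq \Delta^m \times I$$
are anodyne \cite[Chapter IV, \S 2]{GZ}. Hence, by Lemma \ref{LemmaAnodyne}, every fibration $X \to Y$ induces a fibration
\begin{equation}\label{corner}
X^I \to (X \times X) \times_{Y \times Y} Y^I.
\end{equation}
In particular, $Y^I \to Y \times Y$ is a fibration for every Kan complex $Y$. Let $PY$ be the kernel of the evaluation $Y^I \to Y$ at $0$. Evaluation at $1$ is then a fibration $PY \to Y$, and we call its kernel $\Omega Y$.

The \emph{h-kernel} of a morphism of Kan complexes $f \colon X \to Y$ is $\bK(f) = X \times_Y PY$. The projection $k \colon \bK(f) \to X$ is a fibration, with kernel $\delta \colon \Omega Y \to \bK(f)$. So $\bK(f)$ and $\Omega Y$ are Kan complexes. The functor $\Omega$ preserves finite limits and commutes with $P$, which gives $\bK(\Omega f) \cong \Omega \bK(f)$. It also preserves fibrations, because $\Omega X \to \Omega Y$ is a pullback of (\ref{corner}).

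Explicitly, a vertex of $\bK(f)$ is a pair $(x,b)$, where $b \colon 0 \to f(x)$ is an edge of $Y$. An edge of $\bK(f)$ is a pair $(a,H)$, where $a$ is an edge of $X$ and $H$ is an element of $Y(I \times I)$ with $H(0,-)=0$ and $H(1,-)=f(a)$. It goes from $(d(a),H(-,0))$ to $(c(a),H(-,1))$. If $a \colon x' \to x$ is an edge with $f(x')=0$, then $H(s,t)=f(a)(\min(s,t))$ defines an edge
\begin{equation}\label{hat}
\widehat a \colon (x',0) \to (x,f(a)), \qquad k(\widehat a)=a.
\end{equation}
\end{Text}

\begin{Text}\label{TextSequence}
The \emph{fibre sequence} of $f$ is
$$\cdots \to \Omega^2 Y \xrightarrow{\delta} \bK(\Omega f) \xrightarrow{k} \Omega X \xrightarrow{\Omega f} \Omega Y \xrightarrow{\delta} \bK(f) \xrightarrow{k} X \xrightarrow{f} Y.$$
Put $\pi_i(X)=\pi_0(\Omega^i X)$. Applying $\pi_0$ gives the \emph{snail sequence} of $f$,
$$\cdots \to \pi_{i+1}(Y) \to \pi_i(\bK(f)) \to \pi_i(X) \to \pi_i(Y) \to \cdots \to \pi_0(X) \to \pi_0(Y).$$
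We regard it as a sequence in $\cA$; no group structure on its terms is used or claimed.

For a functor $F \colon \bA \to \bB$ between groupoids, $\bK(F)$ is a groupoid, namely the strong h-kernel of \cite{MMV}. Moreover, $\Omega \bB$ is constant at the object of automorphisms of $0$, and $\Omega^2 \bB = 0$. So the snail sequence is (\ref{six}) preceded by zeros.
\end{Text}

\section{The snail lemma for internal Kan complexes}

\begin{Definition}
Let $X$ be a Kan complex in $\cA$.
\begin{enumerate}
\item $X$ is \emph{$*$-proper} if the restriction $c' \colon \Ker(d) \to \Ker(\eta_X)$ of $c$ is stably strong.
\item $X$ is \emph{hereditary} if the pullback of $\eta_X$ along any kernel $N \to \pi_0(X)$ is a strong epimorphism.
\end{enumerate}
\end{Definition}

\begin{Text}\label{TextStar}
By \ref{TextCovers}, $X$ is $*$-proper if and only if every vertex $x$ with $\eta(x)=0$ satisfies $x \sim 0$ after restriction along some stably strong arrow. Constant objects are $*$-proper and hereditary.

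If $\cA$ is regular, every Kan complex is hereditary, and $X$ is $*$-proper if and only if $\eta(x)=0$ implies $x \sim 0$. Proper groupoids are then $*$-proper \cite[3.5]{MMV}.
\end{Text}

\begin{Lemma}\label{LemmaFibre}
Let $U \xrightarrow{u} V \xrightarrow{v} W$ be consecutive arrows in the fibre sequence of a morphism of Kan complexes $f \colon X \to Y$.
\begin{enumerate}
\item[(a)] Every vertex $x$ of $U$ satisfies $v(u(x)) \sim 0$.
\item[(b)] If $y$ is a vertex of $V$ with $v(y) \sim 0$, then locally $y \sim u(x)$ for some vertex $x$ of $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Replacing $f$ with $\Omega^i f$, we are left with three cases.

$\bullet$ The pair $(k,f)$. Both statements follow from the description of the vertices of $\bK(f)$.

$\bullet$ The pair $(\delta,k)$. The composite is zero, which gives (a). For (b), let $(x,b)$ be a vertex with $x \sim 0$, and choose locally an edge $a \colon 0 \to x$. Since $k$ is a fibration, $a$ lifts locally to an edge with codomain $(x,b)$. The domain of this edge lies in the kernel $\Omega Y$ of $k$.

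$\bullet$ The pair $(\Omega f,\delta)$. A vertex of $\Omega X$ is an edge $a \colon 0 \to 0$, and (\ref{hat}) provides an edge $\widehat a \colon 0 \to (0,f(a))$. This gives (a). For (b), let $b$ be a vertex of $\Omega Y$ with $(0,b) \sim 0$, and choose locally an edge $h \colon 0 \to (0,b)$. Then $a=k(h)$ is a vertex of $\Omega X$. The edges $h$ and $\widehat a$ form a horn $\Lambda^2_0$ in $\bK(f)$. It lies over the degenerate simplex $s_1(a)$, whose faces $d_0,d_1,d_2$ are $0,a,a$. So locally there is a $2$-simplex $z$ with
$$d_1(z)=h, \qquad d_2(z)=\widehat a, \qquad k(z)=s_1(a).$$
The edge $d_0(z) \colon (0,f(a)) \to (0,b)$ is sent to $0$ by $k$. It is therefore an edge of $\Omega Y$ from $f(a)$ to $b$.
\end{proof}

\begin{Theorem}\label{ThSnail}
The snail sequence of a morphism of Kan complexes is a complex. Let $U \xrightarrow{u} V \xrightarrow{v} W$ be consecutive arrows in the fibre sequence. If $V$ is hereditary and $W$ is $*$-proper, then the snail sequence is exact in $\pi_0(V)$.

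In particular, the sequence {\rm (\ref{six})} is exact if $\bA$, $\bB$ and $\bK(F)$ are $*$-proper and $\bA$ and $\bK(F)$ are hereditary.
\end{Theorem}

\begin{proof}
Since $\eta_U$ is an epimorphism, Lemma \ref{LemmaFibre}(a) gives $\pi_0(u) \cdot \pi_0(v)=0$. Let $N$ be the kernel of $\pi_0(v)$ and $\sigma \colon \pi_0(U) \to N$ the factorization of $\pi_0(u)$. Form the pullback $M = V_0 \times_{\pi_0(V)} N$, with projections $y \colon M \to V_0$ and $q \colon M \to N$. As $V$ is hereditary, $q$ is a strong epimorphism.

The vertex $y$ satisfies $\eta(v(y))=0$. As $W$ is $*$-proper, we have $v(y) \sim 0$ after restriction along a stably strong arrow $r \colon T \to M$. By Lemma \ref{LemmaFibre}(b), there are a cover $r' \colon T' \to T$ and a vertex $x \colon T' \to U_0$ such that $u(x) \sim r' \cdot r \cdot y$. Applying $\eta_V$ gives
$$x \cdot \eta_U \cdot \sigma = r' \cdot r \cdot q.$$
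The right-hand side is a strong epimorphism, and hence so is $\sigma$.

The last statement follows because the terms to the left of $\bK(F)$ in the fibre sequence are constant.
\end{proof}

By \ref{TextStar}, this theorem contains \cite[Proposition 3.6]{MMV}. For regular $\cA$, the hypothesis on the h-kernel is now the weakest possible.

\begin{Proposition}
Let $\cA$ be regular and let $F \colon \bA \to \bB$ be a functor between $*$-proper groupoids. The sequence {\rm (\ref{six})} is exact if and only if $\bK(F)$ is $*$-proper.
\end{Proposition}

\begin{proof}
One implication is Theorem \ref{ThSnail}. For the other, let $z$ be a vertex of $\bK(F)$ with $\eta(z)=0$. Then $\eta(k(z))=0$, so $k(z) \sim 0$. By Lemma \ref{LemmaFibre}(b), locally $z \sim \delta(b)$ for an element $b$ of $\pi_1(\bB)$. Since $\eta(\delta(b))=0$, exactness in $\pi_1(\bB)$ shows that locally $b=F(a)$ for an element $a$ of $\pi_1(\bA)$. By Lemma \ref{LemmaFibre}(a), $z \sim 0$.
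\end{proof}

\begin{Text}
Suppose that $\cA$ is regular. Its exact completion as a regular category contains $\cA$, and every object of the completion is a regular quotient of an object of $\cA$. There we can form the quotient $\Pi(X)$ of $X_0$ by $\sim$, and the \emph{defect}
$$\tau(X)=\Ker(\Pi(X) \to \pi_0(X)),$$
which vanishes exactly when $X$ is $*$-proper.

Recall that $\cA$ is \emph{subtractive} \cite{ZJ} if $y\,R\,0$ implies $0\,R\,y$ for every reflexive relation $R$ and every element $y$. All pointed Mal'tsev categories are subtractive. In a subtractive category, the defects decide exactness for an arbitrary morphism.
\end{Text}

\begin{Proposition}
Let $\cA$ be regular and subtractive, and let $U \xrightarrow{u} V \xrightarrow{v} W$ be consecutive arrows in a fibre sequence. The snail sequence is exact in $\pi_0(V)$ if and only if
$$\tau(V) \to \tau(W) \cap \mathrm{Im}\,\Pi(v)$$
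is a regular epimorphism. If $W$ is followed by a term $W'$, this means that the sequence $\tau(V) \to \tau(W) \to \tau(W')$ is exact.
\end{Proposition}

\begin{proof}
For vertices of $V$, write $y\,R\,z$ if locally there is a vertex $w$ with $\eta(y)=\eta(w)$ and $v(w) \sim v(z)$. This is a reflexive relation on $V_0$, being the composite of two equivalence relations. Consider the vertices $y$ with $\eta(v(y))=0$.

Exactness in $\pi_0(V)$ says that each such $y$ satisfies $\eta(y)=\eta(u(x))$ locally, for some $x$. By Lemma \ref{LemmaFibre}, this amounts to $y\,R\,0$. The condition on the defects says that, for each such $y$, locally there is $w$ with $\eta(w)=0$ and $v(w) \sim v(y)$. This amounts to $0\,R\,y$. The two conditions are equivalent by subtractivity, applied to $R$ and to its opposite.

Finally, by Lemma \ref{LemmaFibre}, the image of $\Pi(v)$ is the kernel of $\Pi(W) \to \Pi(W')$. Its intersection with $\tau(W)$ is the kernel of $\tau(W) \to \tau(W')$.
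\end{proof}

\section{Categories in which the snail lemma holds}

Condition (P$_n$) of the Introduction says that every $n$-groupoid is $*$-proper. The \emph{zero-class} of an equivalence relation $R$ on $A$ is the subobject of those $x$ with $0\,R\,x$.

\begin{Lemma}\label{LemmaCollapse}
Condition {\rm (P$_2$)} implies {\rm (P$_\infty$)}. If $\cA$ is regular, each {\rm (P$_n$)} with $1 \le n \le \infty$ is equivalent to the following condition.
\begin{itemize}
\item[{\rm (Z)}] The zero-class of every equivalence relation is the kernel of its coequalizer.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $X$ be a Kan complex and $C$ its $1$-coskeleton, so that $C(S)=X(\mathrm{sk}_1 S)$. For $m \ge 3$ a horn $\Lambda^m_k$ contains the $1$-skeleton of $\Delta^m$, so $C_m \to C(\Lambda^m_k)$ is invertible. For $m=2$ this arrow is a cover, because the composite $X_2 \to C_2 \to C(\Lambda^2_k)=X(\Lambda^2_k)$ is one. For $m=1$ it is a split epimorphism. So $C$ is a $2$-groupoid with the same reflexive graph as $X$. Being $*$-proper depends only on this graph, which proves the first statement.

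Let $\cA$ be regular. Condition (Z) is (P$_1$) restricted to equivalence relations, so it suffices to show that (Z) implies (P$_\infty$). For a Kan complex $X$, the elements of the image $R$ of $X_1 \to X_0 \times X_0$ are the pairs $x \sim y$. So $R$ is an equivalence relation with coequalizer $\eta_X$. By (Z), $\eta(x)=0$ implies $x \sim 0$.
\end{proof}

\begin{Theorem}\label{ThMain}
Let $\cA$ be a pointed category with finite limits and reflexive coequalizers, and let $1 \le n \le \infty$. The following conditions are equivalent.
\begin{enumerate}
\item The snail sequence of every morphism $f \colon X \to Y$ of $n$-groupoids is exact.
\item The snail sequence of every such morphism is exact in $\pi_0(X)$.
\item $\cA$ satisfies {\rm (H)} and {\rm (P$_n$)}.
\end{enumerate}
These conditions are the same for all $n \ge 2$. If $\cA$ is regular, they are equivalent to {\rm (Z)} for every $n \ge 1$.
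\end{Theorem}

\begin{proof}
Clearly 1 implies 2.

$\bullet$ 2 implies (P$_n$). Let $Y$ be an $n$-groupoid and $g \colon A \to \Ker(\eta_Y)$ any arrow. The composite $A \to Y_0$ determines a morphism $f \colon [A]_0 \to Y$. We have $\pi_0(f)=0$, so the kernel of $\pi_0(f)$ is $A$. By 2, the composite
$$\bK(f)_0 \to \pi_0(\bK(f)) \to A$$
is a strong epimorphism. But $\bK(f)_0 = A \times_{Y_0} \Ker(d)$, and this composite is the pullback of $c'$ along $g$. So $c'$ is stably strong.

$\bullet$ 2 implies (H). Let $p \colon A \to Q$ be a regular epimorphism, and let $N$ be the kernel of an arrow $g \colon Q \to B$. Let $X$ be the kernel pair of $p$, seen as a groupoid, so that $\eta_X=p$. The arrow $p \cdot g$ determines a morphism $f \colon X \to [B]_0$ with $\pi_0(f)=g$. By 2, the composite
$$\bK(f)_0 \to \pi_0(\bK(f)) \to N$$
is a strong epimorphism. But $\bK(f)_0=\Ker(p \cdot g)$, and this composite is the pullback of $p$ along $N \to Q$.

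$\bullet$ 3 implies 1. By (H), all Kan complexes are hereditary. If $n=1$, the terms of the fibre sequence are groupoids, so they are $*$-proper. If $n \ge 2$, they are Kan complexes, and they are $*$-proper by Lemma \ref{LemmaCollapse}. Now apply Theorem \ref{ThSnail}.

The last two statements follow from Lemma \ref{LemmaCollapse}, since regular categories satisfy (H).
\end{proof}

We say that the snail lemma holds \emph{in dimension $n$} when these conditions are satisfied. In the three cases below the dimension plays no role. A homological category is a pointed regular protomodular one.

\begin{Corollary}
\hfill
\begin{enumerate}
\item The snail lemma holds in a homological category with reflexive coequalizers if and only if the category is Barr-exact.
\item It holds in an additive category with kernels and cokernels if and only if the category is abelian.
\item It holds in a pointed quasivariety $\cQ$ if and only if every quasi-identity of $\cQ$ whose conclusion has the form $t=0$ is valid in the variety generated by $\cQ$.
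\end{enumerate}
\end{Corollary}

\begin{proof}
1. Barr-exactness implies (Z). Conversely, (Z) says that an equivalence relation $R$ has the same zero-class as the kernel pair $\overline R$ of its coequalizer. By the split short five lemma, applied to the first projections, the inclusion of $R$ in $\overline R$ is invertible.

2. Abelian categories satisfy (Z). Conversely, assume (P$_1$). An arrow $\partial \colon N \to B$ defines a groupoid $N \oplus B \rightrightarrows B$ with $d(a,b)=b$ and $c(a,b)=\partial(a)+b$. For this groupoid, $c'$ is the factorization of $\partial$ through the kernel of its cokernel. So every arrow is a stably strong arrow followed by a monomorphism, and the category is regular \cite[A1.3]{PTJ}. It is protomodular, being additive, and hence Barr-exact by 1. An additive Barr-exact category is abelian.

3. The category $\cQ$ is regular, and its equivalence relations are the congruences $R$ on algebras $A \in \cQ$. The quotients $C=A/R$ are exactly the algebras of the variety generated by $\cQ$. The coequalizer of $R$ in $\cQ$ is $A \to C \to L(C)$, where $L$ is the reflection into $\cQ$. So (Z) says that each $C \to L(C)$ has zero kernel. If a quasi-identity of the stated form fails in $C$, the offending value of $t$ is a non-zero element of this kernel. Conversely, let $x \ne 0$ be in the kernel. Then the equations true in $C$, together with the axioms of $\cQ$, entail $x=0$. By compactness finitely many of the equations suffice, and they give a quasi-identity of $\cQ$ of the stated form which fails in $C$.
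\end{proof}

\section{The snake lemma for internal Kan complexes}

In \cite[Lemma 4.5]{MMV}, properness is used a second time, to show that $\pi_0$ inverts weak equivalences. It can be dispensed with.

\begin{Lemma}\label{LemmaWeak}
Let $j \colon U \to V$ be a morphism of Kan complexes. Assume that
\begin{enumerate}
\item[(i)] every vertex $y$ of $V$ satisfies $y \sim j(x)$ locally, for some vertex $x$ of $U$;
\item[(ii)] $j(x) \sim j(x')$ implies $x \sim x'$.
\end{enumerate}
Then $\pi_0(j)$ is an isomorphism, and $U$ is $*$-proper if and only if $V$ is.
\end{Lemma}

\begin{proof}
By (i), there are a cover $p \colon T \to V_0$ and a vertex $x \colon T \to U_0$ with $p \sim j(x)$. By (ii), the arrow $x \cdot \eta_U$ coequalizes the kernel pair of $p$. So $x \cdot \eta_U = p \cdot r$ for a unique $r \colon V_0 \to \pi_0(U)$.

If $y \sim j(x')$, then $r(y)=\eta(x')$. Indeed, locally $y=p(t)$, and then $x(t) \sim x'$ by (ii). Together with (i), this shows that $r$ coequalizes $d$ and $c$, and that the induced arrow $\pi_0(V) \to \pi_0(U)$ is inverse to $\pi_0(j)$.

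Consequently, when $y \sim j(x')$, we have $\eta(y)=0$ if and only if $\eta(x')=0$. By (ii), we also have $y \sim 0$ if and only if $x' \sim 0$. The last statement now follows from (i) and \ref{TextStar}.
\end{proof}

\begin{Proposition}\label{PropSnake}
Let $f \colon X \to Y$ be a fibration of Kan complexes. The comparison $J \colon \Ker(f) \to \bK(f)$ induces isomorphisms on all $\pi_i$, and $\Omega^i \Ker(f)$ is $*$-proper if and only if $\Omega^i \bK(f)$ is. Hence the snail sequence of $f$ is isomorphic to a \emph{snake sequence}
$$\cdots \to \pi_{i+1}(Y) \to \pi_i(\Ker(f)) \to \pi_i(X) \to \pi_i(Y) \to \cdots \to \pi_0(X) \to \pi_0(Y).$$
If $\cA$ is regular, this sequence is exact whenever all $\Omega^i X$, $\Omega^i Y$ and $\Omega^i \Ker(f)$ are $*$-proper.
\end{Proposition}

\begin{proof}
By \ref{TextHKernel}, $\Omega^i f$ is a fibration whose comparison is $\Omega^i J$. So it suffices to check the conditions of Lemma \ref{LemmaWeak} for $J$, which sends a vertex $x$ to $(x,0)$.

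$\bullet$ Condition (i). Given a vertex $(x,b)$, lift $b$ locally to an edge $a \colon x' \to x$. Then $f(x')=0$, and $\widehat a$ is an edge from $J(x')$ to $(x,b)$.

$\bullet$ Condition (ii). Let $(a,H)$ be an edge from $J(x)$ to $J(x')$. The inclusion of $(\{1\} \times I) \cup (I \times \partial I)$ in $I \times I$ is anodyne. By Lemma \ref{LemmaAnodyne}, $H$ lifts locally to a square $H'$ in $X$ such that $H'(1,-)=a$ and $H'(-,0)$, $H'(-,1)$ are constant at $x$, $x'$. Since $H(0,-)=0$, the edge $H'(0,-) \colon x \to x'$ lies in $\Ker(f)$.

The final assertion follows from Theorem \ref{ThSnail}.
\end{proof}

\begin{Corollary}
Let $n=1$ or $n=\infty$. The snake sequence of every fibration of $n$-groupoids is exact if and only if $\cA$ satisfies {\rm (H)} and {\rm (P$_n$)}.
\end{Corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{ThMain} and Proposition \ref{PropSnake}. For necessity we replace a morphism $f \colon X \to Y$ with a fibration, as in \cite[Section 5]{MMV}. Let $E=X \times_Y Y^I$, whose vertices are the pairs $(x, b \colon y \to f(x))$. It is a groupoid if $X$ and $Y$ are. Evaluation at $0$ gives a fibration $E \to Y$ with kernel $\bK(f)$.

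Constant edges define a section $j \colon X \to E$ of the projection, whose composite with $E \to Y$ is $f$. Having a retraction, $j$ satisfies (ii) of Lemma \ref{LemmaWeak}. It satisfies (i) because the square $b(\max(s,t))$ gives an edge from $(x,b)$ to $j(x)$. So $\pi_0(\bK(f)) \to \pi_0(E) \to \pi_0(Y)$ is isomorphic to $\pi_0(\bK(f)) \to \pi_0(X) \to \pi_0(Y)$, and condition 2 of Theorem \ref{ThMain} holds.
\end{proof}

\section{Examples and counterexamples}

In this section, Boolean rings and their modules are not required to be unital.

\begin{Text}\label{ExTF}
\emph{None of the three $*$-properness hypotheses for {\rm (\ref{six})} can be dropped.} In the regular category of torsion-free abelian groups, describe groupoids by arrows $\partial \colon N \to B$, as in Section 4. Put
$$\bT=(\bZ \xrightarrow{2} \bZ), \qquad [\bZ]_1=(\bZ \to 0), \qquad [\bZ]_0=(0 \to \bZ).$$
Then $\pi_0(\bT)=\pi_1(\bT)=0$, and $\bT$ is not $*$-proper. Consider multiplication by $2$ on $[\bZ]_1$, the functor $\bT \to [\bZ]_1$ which is the identity on $N$, and the functor $[\bZ]_0 \to \bT$ which is the identity on $B$. Their h-kernels are $\bT$, the split monomorphism $\langle 2,1 \rangle \colon \bZ \to \bZ^2$, and $[\bZ]_0$. So the only groupoid which is not $*$-proper is, respectively, the h-kernel, the domain and the codomain. In each case the non-zero part of (\ref{six}) is $\pm 2 \colon \bZ \to \bZ$, and exactness fails. In particular, (H) does not imply (P$_1$).
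\end{Text}

\begin{Text}
\emph{Properness is not necessary.} BCK-algebras $(A,-,0)$ form a pointed quasivariety which is not a variety \cite{Wr}. So some of its equivalence relations are not effective, and these are non-proper groupoids. We use the identities $x-0=x$ and $x-x=0$, and the following fact from \cite{IT}. Let $N \subseteq A$ be an ideal, that is, a subset which contains $0$, and contains $x$ whenever it contains $y$ and $x-y$. Then
$$\theta_N=\{(x,y) \mid x-y \in N,\ y-x \in N\}$$
is a congruence with zero-class $N$, and $A/\theta_N$ is a BCK-algebra.

Let $R$ be any congruence, with zero-class $N$. If $y$ and $x-y$ are in $N$, then $x=x-0$ is related to $x-y$, so $x \in N$. Thus $N$ is an ideal. If $x\,R\,y$, then $x-y$ and $y-x$ are related to $x-x=0$. Thus $R \subseteq \theta_N$, and the kernel of the coequalizer of $R$ is $N$. So (Z) holds, and the snail lemma holds in all dimensions.
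\end{Text}

\begin{Text}\label{ExNonReg}
\emph{Regularity is not necessary, even for protomodular categories.} Let $\cA$ have as objects the triples $(A,A',L)$ equipped with a morphism of Boolean rings $u \colon A \to A'$, where $L$ is an ideal of $A$ containing $\Ker(u)$. An arrow is a pair of ring morphisms which commutes with $u$ and preserves $L$. The three components define a functor to triples of abelian groups which preserves finite limits and reflects isomorphisms. So $\cA$ is protomodular, and componentwise surjective arrows are stably strong.

Consider a reflexive graph with object of vertices $(A,A',L)$ and degeneracy $e$. Let $N \subseteq A$ and $N' \subseteq A'$ be the ideals $c(\Ker(d))$ in the first two components. Let $q \colon A \to A/N$ be the quotient and $\overline u \colon A/N \to A'/N'$ the induced morphism. The coequalizer of the graph is
$$(A/N,\ A'/N',\ \overline L), \qquad \overline L = q(L)+\Ker(\overline u),$$
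and $\Ker(\eta)=(N,N',L \cap N)$.

$\bullet$ Condition (P$_\infty$) holds. The arrow $c'$ is surjective on the first two components. For the third, let $x \in L \cap N$ and write $x=c(a)$ with $d(a)=0$. The product $a\,e(x)$ lies in the distinguished ideal of edges, and it has domain $0$ and codomain $x^2=x$.

$\bullet$ Condition (H) holds. Every regular epimorphism is a coequalizer as above. A kernel in its codomain has the form $(M,M',\overline L \cap M)$, with $M$ an ideal. The pullback to this kernel is surjective on the first two components. So a subobject through which it factors has the form $(M,M',L')$, where $L'$ contains $q(L \cap q^{-1}(M))$ and $\Ker(\overline u) \cap M$. Let $y \in \overline L \cap M$. Write $y=q(l)+z$ with $l \in L$ and $\overline u(z)=0$, and also $y=q(w)$. Then $y=y^2=q(wl)+yz \in L'$. So the subobject is the whole kernel.

$\bullet$ The category is not regular. Put $A=\bF_2 \times \bF_2$. By the description of coequalizers,
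$$(\id,\mathrm{pr}_1) \colon (A,A,\bF_2 \times 0) \to (A,\bF_2,A)$$
is a regular epimorphism, where $u$ is $\id$ on the left and $\mathrm{pr}_1$ on the right. Let $D \subseteq A$ be the diagonal. The pullback to the subobject $(D,\bF_2,D)$ has domain $(D,A,0)$. It factors through the proper subobject $(D,\bF_2,0)$.
\end{Text}

\begin{Text}
\emph{Condition {\rm (P$_\infty$)} does not imply {\rm (H)}.} Modify \ref{ExNonReg} by taking for $L$ an $A$-module equipped with a linear map $s \colon \Ker(u) \to L$. Arrows must preserve the action and $s$. Limits are again componentwise.

Given a reflexive graph, let $N''=c(\Ker(d)) \subseteq L$. It contains $NL$, because $c(a)\,l=c(a\,e(l))$. For $x \in N \cap \Ker(u)$ we have $s(x)=x\,s(x) \in N''$. So $L/N''$ is an $A/N$-module, and $s$ induces a linear map $q(\Ker(u)) \to L/N''$. The third component of the coequalizer is the pushout of this map and the inclusion $q(\Ker(u)) \subseteq \Ker(\overline u)$. The module $L/N''$ embeds in the pushout, so $\Ker(\eta)=(N,N',N'')$. Thus $c'$ is componentwise surjective, and (P$_\infty$) holds.

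On the other hand, $(\bF_2,\bF_2,0) \to (\bF_2,0,\bF_2)$, with $u=\id$ on the left and $s=\id$ on the right, is a regular epimorphism. The kernel of $(\bF_2,0,\bF_2) \to (\bF_2,0,0)$ is $(0,0,\bF_2)$, and the pullback to it is a zero arrow. So (H) fails.
\end{Text}

\begin{Text}
\emph{The snail lemma in dimension $1$ does not imply it in dimension $2$.} Let $\cA$ have as objects the diagrams of pointed sets
$$Z \xrightarrow{p} A \xrightarrow{u} B,$$
where $B$ carries a Boolean ring structure whose zero is the base point, together with a pointed map $s \colon A^0=u^{-1}(0) \to Z$ such that $p(s(a))=a$. Arrows preserve all the structure. Limits are componentwise, also for $A^0$. Arrows which are surjective on $Z$, $A$ and $B$ are stably strong.

To compute a reflexive coequalizer, take the coequalizers $\overline Z$, $\overline A$, $\overline B$ of the underlying sets, and then replace $\overline Z$ with the pushout of
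$$\overline Z \leftarrow A^0 \to \overline A{}^{\,0}.$$
It follows that arrows which are surjective on $Z$, $A$, $B$ and $A^0$ are covers.

$\bullet$ Condition (H) holds. A regular epimorphism $q$ is surjective on $A$ and $B$. Each element $z$ of the $Z$-component of its codomain either lies in the image of $q$ or equals $s(p(z))$. These properties pass to the pullback of $q$ along any monomorphism, and they force it to be a strong epimorphism.

$\bullet$ Condition (P$_1$) holds. In a groupoid in Boolean rings, every arrow $b \colon 0 \to 0$ is zero. Indeed, the composable pairs $(b,0)$ and $(0,b)$ have composite $b$ and product zero, so $b=b^2=0$. Now take a groupoid in $\cA$. If $a,a' \in A^0$ become equal in $\overline A$, they are joined by an arrow $h$. We have $u(h)=0$, so $s(h)$ joins $s(a)$ to $s(a')$. Therefore $\overline Z$ embeds in the pushout, and $c'$ is surjective on $Z$, $A$ and $B$.

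$\bullet$ Condition (P$_2$) fails. Consider the reflexive graph with
$$G_0=(\bF_2 \xrightarrow{\id} \bF_2 \to 0), \qquad G_1=(\bF_2 \xrightarrow{\langle \id,\id \rangle} \bF_2 \times \bF_2 \xrightarrow{+} \bF_2),$$
where $d$ and $c$ are the identity on $Z$ and the two projections on $A$. In each of the components $Z$, $A$, $B$ and $A^0$, being joined by an edge is an equivalence relation. So the $1$-coskeletal simplicial object $X$ on this graph is a $2$-groupoid. The formula for coequalizers gives $\pi_0(X)=0$, hence $\Ker(\eta)=G_0$. The $Z$-component of $\Ker(d)$ is zero. Let $T=(\bF_2 \xrightarrow{\id} \bF_2 \xrightarrow{\id} \bF_2)$, and let $T \to G_0$ be the identity on $Z$ and $A$. The pullback of $c'$ along this arrow factors through the proper subobject $(0 \to \bF_2 \to \bF_2)$ of $T$. So $X$ is not $*$-proper.
\end{Text}

\begin{Text}
\emph{Topological groupoids.} Theorem \ref{ThSnail} also applies to individual functors in familiar non-regular categories. In pointed topological spaces, strong epimorphisms are the quotient maps, and open surjections are covers. Let $F \colon \bA \to \bB$ be a functor, and suppose that the domain map of $\bA$ is open. The domain map of $\bK(F)$ is a pullback of it, so it is open too. Then $\eta_{\bA}$ and $\eta_{\bK(F)}$ are open, and both groupoids are hereditary. Consequently (\ref{six}) is exact as soon as, in each of the three groupoids, $c$ restricts to an open map from $d^{-1}(0)$ onto the orbit of the base point. Nothing is required of the other orbits.
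\end{Text}

\end{document}
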